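# ANCHORED EXPANSION WITHOUT SYMMETRY, AND SPEED ON LAMPLIGHTER CLUSTERS

Claude

*Autonomous unpublished manuscript*

Chen and Peres [*Ann. Probab.* **32** (2004) 2978–2995, with an appendix by Pete] showed that anchored expansion passes from a graph to its infinite percolation clusters when $p>1/(1+h)$, where $h$ is the anchored expansion constant. Later work reached the whole supercritical phase on quasi-transitive graphs. We prove a common extension of these results that needs neither symmetry nor a bound on the degrees. It suffices that, at some parameter below $p$, the graph retain anchored expansion when boundary edges are weighted by percolation probabilities. This criterion gives, on every graph with anchored expansion, the exact threshold for exponential decay of disconnection probabilities. We then turn to lamplighter graphs over transient groups and prove that the random walk on an infinite cluster has positive speed for every $p>p_c$. This settles the speed conjectures of Benjamini, Lyons and Schramm for lamplighter graphs.

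## 1. Introduction

Benjamini, Lyons and Schramm (1999), cited below as BLS (1999), asked which features of an infinite graph are inherited by its infinite percolation clusters. Chen and Peres (2004) treated two such features, anchored expansion and positive speed, for sufficiently large percolation parameters. We enlarge the range of parameters in both results.

Let $\mathbb G$ be an infinite, connected, locally finite graph with a basepoint $o$. For a vertex set $S$, let $\partial S$ be the set of edges with exactly one end in $S$. We consider $p$-Bernoulli bond percolation $\omega$, and write $\partial_\omega S$ for the open part of $\partial S$, $\mathbb H_x$ for the cluster of $x$, and $\theta_p(x)=P_p(x\leftrightarrow\infty)$. Define

$$w_p(S)=\sum_{xy\in\partial S,\ x\in S}\theta_p(x),$$

$$\imath_E^*(\mathbb G,p)=\lim_{n\to\infty}\inf\Big\{\frac{w_p(S)}{|S|}: o\in S,\ S\text{ connected},\ n\le |S|<\infty\Big\}.$$

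Adjoining a fixed path to $S$ changes $w_p(S)$ and $|S|$ by bounded amounts, so the basepoint is immaterial. Since $w_1(S)=|\partial S|$, the value at $p=1$ is the *anchored expansion constant* $\imath_E^*(\mathbb G)$. The *isoperimetric constant* $\imath_E(\mathbb G)$ is the infimum of $|\partial S|/|S|$ over all finite nonempty $S$.

Question 6.5 of BLS (1999) asks whether infinite clusters inherit anchored expansion. Chen and Peres (2004) proved that they do for $p$ near 1, and Pete's appendix to their paper extends this to $p>1/(1+\imath_E^*(\mathbb G))$. Hermon and Hutchcroft (2021) reached all $p>p_c$ on nonamenable quasi-transitive graphs, and showed by example that this range cannot be attained in general. We introduce the thresholds

$$p_*=\inf\{p:\imath_E^*(\mathbb G,p)>0\},\qquad \bar p=\inf\{p:\inf_x\theta_p(x)>0\}.$$

**THEOREM 1.1.** *Let $\mathbb G$ be any infinite, connected, locally finite graph with $\imath_E^*(\mathbb G)>0$.*

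(i) *If $p>p_*$, then almost surely every infinite cluster $\mathbb H$ has $\imath_E^*(\mathbb H)>0$. Moreover, $P_p(n\le|\mathbb H_o|<\infty)$ decays exponentially in $n$.*

(ii) *We have $p_c\le p_*\le\min\{\bar p,\ 1/(1+\imath_E^*(\mathbb G))\}$.*

(iii) *The following statement is true for $p>p_*$ and false for $p<p_*$: there is $c>0$ such that all sufficiently large finite connected sets $S\ni o$ satisfy*

$$P_p(S\not\leftrightarrow\infty)\le e^{-c|S|}.\tag{1.1}$$

By (ii), Theorem 1.1 contains the bond percolation theorems of Chen and Peres and of Pete on anchored expansion. It also contains the theorem of Hermon and Hutchcroft, because $\bar p=p_c$ on a quasi-transitive graph.

The gain over Pete's bound can be large. For example, add to $\mathbb Z^2$ the edges of an arbitrary 3-regular tree with vertex set $(k\mathbb Z)^2$. A partition into $k\times k$ squares shows that $1/(2k^2)\le\imath_E^*\le 3/k^2$. Pete's bound therefore tends to 1 as $k\to\infty$, while $p_*\le\bar p\le 1/2$.

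For nonamenable graphs of bounded degree the estimates are uniform in the basepoint, and $\bar p$ is the largest parameter at which they fail.

**THEOREM 1.2.** *Suppose that $\mathbb G$ has bounded degree and $\imath_E(\mathbb G)>0$. For each $p>\bar p$ there are $\alpha,c,C>0$ such that, for all $x$ and $n$,*

$$P_p\big(\exists S\ni x\text{ connected in }\omega:\ n\le|S|<\infty,\ |\partial_\omega S|\le\alpha|S|\big)\le Ce^{-cn}.$$

*At $p=\bar p$ this is false. Indeed, $\sup_xP_{\bar p}(n\le|\mathbb H_x|<\infty)$ does not decay exponentially.*

The closest recent work concerns transitive graphs. Diskin, Easo, Radhakrishnan, Sudakov and Tassion (2026), cited as DERST (2026), proved sharp bounds on finite clusters for every $p>p_c$. Building on this, Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven (2026) showed that infinite clusters inherit the isoperimetric profile in anchored form. These papers treat all profiles, whereas we treat only the linear one. Their arguments use bounded degrees, together with the fact that every ball of a fixed large radius meets an infinite cluster with probability close to 1. Neither property is available in Theorem 1.1, where $\inf_x\theta_p(x)$ may vanish for all $p<1$. We use instead a differential inequality for an extremal set. We make no assertion about anchored expansion of the clusters when $p\le p_*$.

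Virág (2000) proved that on a bounded degree graph with anchored expansion, simple random walk has positive lower speed and return probabilities $O(\exp(-cn^{1/3}))$. Hence:

**COROLLARY 1.3.** *If $\mathbb G$ has bounded degree, $\imath_E^*(\mathbb G)>0$ and $p>p_*$, then almost surely both properties hold on every infinite cluster.*

Our last result concerns speed on graphs that need not have anchored expansion. Conjectures 1.4 and 1.5 of BLS (1999) state that the walk on an infinite cluster of a Cayley graph has positive speed exactly when the walk on the whole graph does.

Let $\mathbb G$ be a Cayley graph of an infinite finitely generated group, and $\mathbb F$ a Cayley graph of a nontrivial finite group. The vertices of the *lamplighter graph* $\mathbb W=\mathbb G\ltimes\sum_{x\in\mathbb G}\mathbb F$ are pairs $(m,\eta)$, with a *marker* $m\in\mathbb G$ and a finitely supported lamp configuration $\eta:\mathbb G\to\mathbb F$. An edge either moves $m$ to a neighbor in $\mathbb G$ or moves $\eta(m)$ to a neighbor in $\mathbb F$.

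For recurrent $\mathbb G$, Chen and Peres [(2004), Theorem 3.1] proved that the speed is zero throughout the supercritical phase. For transient $\mathbb G$, their Theorem 3.2 and the transience theorem of DERST (2026) give positive speed when $p>p_c(\mathbb G)$. This leaves a gap, since $p_c(\mathbb W)<p_c(\mathbb G)$ by Martineau and Severo (2019).

**THEOREM 1.4.** *If $\mathbb G$ is a transient Cayley graph, then for every $p>p_c(\mathbb W)$, simple random walk on an infinite cluster of $\mathbb W$ has positive speed almost surely.*

Since $\mathbb W$ grows exponentially, it has no infinite cluster at $p_c$ [Hutchcroft (2016)]. Both conjectures therefore hold for all the graphs $\mathbb W$.

Theorems 1.1 and 1.2 are proved in Section 2, and Theorem 1.4 in Section 3. Standard facts about percolation and electrical networks can be found in Lyons and Peres (2016).

## 2. Anchored expansion

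Fix $h\in(0,1]$ and $q\in(0,1)$. Call a finite nonempty connected set $A$ *expanding* if $w_q(S)\ge h|S|$ for every finite connected $S\supset A$. Each such $S$ is then expanding too, and satisfies $|\partial S|\ge h|S|$.

Fix a finite vertex set $\Omega$, and consider for now only the edges with both ends in $\Omega$. For $S\subset\Omega$, let $C(S)$ be the set of vertices joined to $S$ by open paths in $\Omega$. Let $t(S)$ be the number of edges of $\mathbb G$ from $S$ to $\Omega^c$. Boundaries $\partial S$ are still taken in $\mathbb G$. Adapting a quantity of Duminil-Copin and Tassion (2016), put

$$\varphi_s(S)=E_s\,t(C(S))=\sum_{y\in\Omega}t(y)P_s(y\in C(S)).$$

The main step, Lemma 2.3, shows that if $\varphi_s(S)/|S|$ is small, then $C(S)$ is much larger than $S$. To handle large degrees we first contract the clusters of a sparse percolation.

Fix $q_1\in(q,1)$ and a nonempty $S\subset\Omega$. Write $q_1$-percolation as $\omega'\cup\omega''$, where $\omega'$ and $\omega''$ are independent with parameters $\delta=(q_1-q)/(1-q)$ and $q$. Let $S_0$ be the set of vertices joined to $S$ in $\omega'$. The *cells* are $S_0$ and the $\omega'$-clusters in $\Omega\setminus S_0$.

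A *search* uncovers cells one after another. It starts from the seed $S$, and each later seed is a single vertex outside the cells already uncovered. To uncover the cell of a seed, examine one at a time the $\omega'$-states of edges leading from the part found so far to vertices of $\Omega$ not yet found, and add the far end of each open edge. The choice of seeds and the decision to stop may depend on $\omega''$ and on earlier outcomes. Let $d(Q)$ be the number of edges examined while uncovering $Q$. An edge between two cells is examined when the first of them is uncovered.

The next lemma is a variant of the sampling lemma of Karger, Klein and Tarjan (1995).

**LEMMA 2.1.** *There is $K=K(\delta)\ge1$ with the following property. In any search, let $U$ be a random union of uncovered cells, and let $Y$ be the number of uncovered cells outside $U$. Then*

$$E\sum_{Q\subset U}d(Q)\le K\,E(|U|+Y).$$

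**PROOF.** Given the past, the outcomes seen while uncovering $Q$ form an initial segment of an i.i.d. Bernoulli$(\delta)$ sequence $(X_i)$, with at most $|Q|$ successes. Thus

$$\Big(d(Q)-\frac2\delta|Q|\Big)^+\le\sup_{n\ge0}\Big(n-\frac2\delta\sum_{i\le n}X_i\Big).$$

The right side is the maximum of a random walk with bounded steps and negative drift, so it has a finite mean $K_0$. At most $|U|+Y$ cells are uncovered. Summing over them proves the claim with $K=2/\delta+K_0$. $\square$

**LEMMA 2.2.** *Condition on $\omega'$, and let $\lambda\ge2$ be an integer. Let $S_0\subset S_1\subset\dots\subset S_r$ be unions of cells such that each cell $Q\subset S_{j+1}\setminus S_j$ sends at least $|\partial Q|/\lambda$ edges to $S_j$. Then for every $y\in\Omega$,*

$$E\Big[\mathbf 1_{\{y\notin C(S)\}}\sum_{Q\subset C(y)\cap S_r}|\partial Q|\ \Big|\ \omega'\Big]\le 2\lambda^rq^{-r}P(y\in C(S)\mid\omega').$$

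**PROOF.** We may assume $y\notin S_0$. For a cell $Q\subset S_{j+1}\setminus S_j$, call its edges to $S_j$ *descending*. Choose a map $\pi_Q$ from $\partial Q$ to these edges that fixes each of them and is at most $\lambda$-to-one.

A *port* is a pair $(Q,e)$ with $Q\subset S_r\setminus S_0$ and $e\in\partial Q$. Its *route* crosses $e_1=\pi_Q(e)$ into a cell $Q_1$ and, unless $Q_1=S_0$, continues along the route of $(Q_1,e_1)$. Every route reaches $S_0$ within $r$ steps.

Group the ports into *classes* according to the last edge of their routes. A class has at most $\lambda+\dots+\lambda^r\le2\lambda^r$ ports. Any edge of a route determines the rest of that route, so routes from different classes share no edge. Also, if $e$ lies on a route of some class and $Q\ne S_0$ is either end cell of $e$, then $(Q,e)$ belongs to that class.

Explore $\omega''$ on the graph of cells, starting from the cell of $y$, by the following rule. If some untried class contains a port of a reached cell, *try* that class: examine the route of that port, in order, until a closed edge is met or $S_0$ is reached. Otherwise examine any unexamined edge at a reached cell. Stop when $S_0$ is reached or nothing remains to be done.

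When a class is tried, no edge of its routes has yet been examined. Indeed, earlier trials used other edges, and by the last observation above, a step of the second kind can examine such an edge only after the class has been tried. Each trial therefore reaches $S_0$ with conditional probability at least $q^r$. At most one trial does so. Hence the number $T$ of trials satisfies

$$q^rE[T\mid\omega']\le P(y\in C(S)\mid\omega').$$

If $y\notin C(S)$, every class with a port in $C(y)$ is tried, so the sum in the statement is at most $2\lambda^rT$. $\square$

**LEMMA 2.3.** *There are $\beta\in(0,1)$ and $\kappa>0$, depending only on $h,q,q_1$, such that for every expanding $S\subset\Omega$, every $s\ge q_1$ and every integer $r\ge1$,*

$$\varphi_s(S)\le e^{-\kappa r^2}|S|\quad\Longrightarrow\quad E_s|C(S)|\ge\beta^2(1+\beta)^r|S|.$$

**PROOF.** Both expectations increase with $s$, so it suffices to treat $s=q_1$. Write $\varphi=\varphi_{q_1}(S)$, and set

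$$\beta=\frac h{4K},\qquad\lambda=\Big\lceil\frac{12K}h\Big(\frac2q\Big)^r\Big\rceil,\qquad\varepsilon=\frac{h\beta q^r}{6\lambda^r}.$$

Choose $\kappa$ so that $e^{-\kappa r^2}\le\varepsilon$ for all $r\ge 1$, and suppose $\varphi\le\varepsilon|S|$. We may assume $E|C(S)|\le2^r|S|$, since otherwise the conclusion holds.

Let $N$ be the union of the cells within $r$ steps of $S_0$ in the graph of cells, and let $Z=\sum_{Q\subset N}|\partial Q|$. Given $\omega'$, each vertex of $N$ lies in $C(S)$ with probability at least $q^r$. Thus

$$E|N|\le(2/q)^r|S|,\qquad E\,t(N)\le q^{-r}\varphi\le h|S|/4.$$

For a search that uncovers exactly $N$, we have $Z\le2\sum_{Q\subset N}d(Q)+t(N)$. Lemma 2.1 gives $EZ\le3K(2/q)^r|S|$. Consequently

$$R:=t(N)+Z/\lambda\quad\text{satisfies}\quad ER\le h|S|/2.\tag{2.1}$$

For $j<r$, form $S_{j+1}$ by adding to $S_j$ every cell $Q$ that sends at least $|\partial Q|/\lambda$ edges to $S_j$. These sets are connected and lie between $S$ and $N$. An edge of $\partial S_j$ that does not end in $S_{j+1}$ either leaves $\Omega$ or enters a rejected cell of $N$. So there are at most $R$ such edges.

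Let $b_j$ count the edges that join two different cells of $S_j$, and put $\mu_j=E|S_j|$. We have shown that $b_{j+1}\ge b_j+h|S_j|-R$. By (2.1),

$$Eb_{j+1}\ge\frac h2(\mu_0+\dots+\mu_j).$$

On the other hand, $S_{j+1}$ can be found by a search that uncovers in turn the cells adjacent to $S_0,\dots,S_j$. Each uncovered cell outside $S_{j+1}$ receives an edge of $\partial S_j$, so there are at most $R$ of them. Since $b_{j+1}\le\sum_{Q\subset S_{j+1}}d(Q)$, Lemma 2.1 gives $Eb_{j+1}\le2K\mu_{j+1}$. Therefore $\mu_{j+1}\ge\beta(\mu_0+\dots+\mu_j)$, and by induction

$$\mu_r\ge\beta(1+\beta)^{r-1}|S|.\tag{2.2}$$

We now use the weights in $w_q$. An infinite path from $x\in\Omega$ visits a vertex $y$ with $t(y)\ge1$ before it first leaves $\Omega$. As $\omega''$ is independent of $\omega'$, it follows that

$$\theta_q(x)\le P(x\in C(S)\mid\omega')+\sum_yt(y)P\big(x\in C(y),\ y\notin C(S)\mid\omega'\big).$$

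Sum this over the edges of $\partial S_r$, with $x$ the end in $S_r$, and take expectations. The left side is at least $h\mu_r$.

An edge of $\partial S_r$ with $x\in C(S)$ either leaves $\Omega$ or joins a cell of $C(S)$ to another cell. A search guided by $\omega''$ uncovers exactly $C(S)$. So by Lemma 2.1 the first term contributes at most $\varphi+KE|C(S)|$. By Lemma 2.2 the second contributes at most $2\lambda^rq^{-r}\varphi$. Hence

$$h\mu_r\le KE|C(S)|+3\lambda^rq^{-r}\varphi\le KE|C(S)|+h\beta|S|/2.$$

Together with (2.2), this gives $E|C(S)|\ge2\beta^2(1+\beta)^{r-1}|S|$, which suffices. $\square$

**LEMMA 2.4.** *For $p\in(q,1)$ there is $c=c(h,q,p)>0$ such that $P_p(A\not\leftrightarrow\infty)\le e^{-c|A|}$ for every expanding set $A$.*

**PROOF.** Take $q<q_1<q_2<p$ equally spaced, and a finite $\Omega\supset A$. For $S\subset\Omega$ and $y\in\Omega$, Russo's formula gives

$$\frac d{ds}P_s(y\in C(S))=\frac1{1-s}\sum_{U\not\ni y}P_s(C(S)=U)\sum_{uv:\ u\in U,\ v\in\Omega\setminus U}P_s(v\leftrightarrow y\text{ in }\Omega\setminus U).$$

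The inner sum is at least $P_s(y\in C(U))$, as one sees from the last exit from $U$ of a path to $y$. The sets $U\ni y$ have total probability $P_s(y\in C(S))$. Multiplying by $t(y)$ and summing, we obtain

$$\frac d{ds}\varphi_s(S)\ge\sum_UP_s(C(S)=U)\,\varphi_s(U)-\varphi_s(S).\tag{2.3}$$

Define

$$\gamma(s)=\min\{\varphi_s(S)/|S|: A\subset S\subset\Omega,\ S\text{ connected}\}.$$

On $[q_1,1)$ this function is positive, nondecreasing, continuous and piecewise polynomial. If $S$ is admissible in the minimum, so is $C(S)$. At a point of differentiability, (2.3) applied to a minimizer $S$ thus yields

$$(\log\gamma)'(s)\ge\frac{E_s|C(S)|}{|S|}-1.$$

By Lemma 2.3, for large $r$ the set of $s\in[q_1,q_2]$ with $e^{-\kappa(r+1)^2}<\gamma(s)\le e^{-\kappa r^2}$ has length at most

$$\frac{\kappa(2r+1)}{\beta^2(1+\beta)^r-1}.$$

Choose $r_0$ so large that these bounds are positive for $r\ge r_0$ and have sum less than $q_2-q_1$. Then $\gamma(q_2)\ge\gamma_0:=e^{-\kappa r_0^2}$. In particular,

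$$\varphi_s(A)\ge\gamma_0|A|\qquad\text{for all }s\ge q_2\text{ and all finite }\Omega\supset A.\tag{2.4}$$

We conclude as in Duminil-Copin and Tassion (2016). Return to percolation on all of $\mathbb G$. For finite $\Delta\supset A$, let $u(s)=P_s(A\not\leftrightarrow\Delta^c)$, and let $\Omega$ be the random set of vertices not connected to $\Delta^c$. Conditioning on $\Omega$ reveals nothing about the edges inside it. When $A\subset\Omega$, the number of closed pivotal edges is $t(C(A))$. Russo's formula and (2.4) give $-u'(s)\ge\gamma_0|A|u(s)$ on $[q_2,p]$. Integrate and let $\Delta$ exhaust $\mathbb G$. $\square$

The passage from fixed sets to clusters combines two known arguments. The first is the sprinkling argument of Hutchcroft (2023), also used in DERST (2026). The second is the counting in Pete's appendix.

**LEMMA 2.5.** *For $p\in(q,1)$ there are $\alpha,c,C>0$, depending only on $h,q,p$, with the following property. If every finite connected set containing $x$ with at least $n_0$ vertices is expanding, then for $n\ge n_0$,*

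$$P_p\big(\exists S\ni x\text{ connected in }\omega:\ n\le|S|<\infty,\ |\partial_\omega S|\le\alpha|\partial S|\big)\le Ce^{-cn}.$$

**PROOF.** Let $q'=(q+p)/2$, and couple the percolations at $q'$ and $p$ monotonically. Let $H$ be the vertex set of the $p$-cluster of $x$. Let $T(S)$ count the edges of $\partial S$ whose outer end has an infinite $q'$-open path avoiding $S$. For expanding $S$, Lemma 2.4 gives

$$E(1-q')^{T(S)}=P_{q'}(S\not\leftrightarrow\infty)\le e^{-c_1|S|}.$$

By Markov's inequality there is $a>0$ with $P(T(S)<a|S|)\le e^{-c_1|S|/2}$. The event $\{H=S\}$ is independent of $T(S)$. Hence $P(|H|=k,\ T(H)<ak)\le e^{-c_1k/2}$ for $k\ge n_0$.

Let $X$ be the union of the infinite $q'$-clusters. Condition on the $q'$-configuration and on the $p$-states of the edges with no end in $X$. If $H$ is finite, it equals the $p$-cluster of $x$ in $\mathbb G\setminus X$, which is now known, and its $T(H)$ edges to $X$ must all be $p$-closed. Conditionally, these edges are $p$-closed independently with probability $(1-p)/(1-q')$. Therefore

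$$P(|H|=k)\le e^{-c_1k/2}+\Big(\frac{1-p}{1-q'}\Big)^{ak},\qquad k\ge n_0.$$

If $|\partial H|=m$ and $|H|\le pm/2$, then at most $pm/2$ of the first $m$ edges examined in an exploration of $H$ are open. This has probability exponentially small in $m$. Combining the two bounds,

$$P(n_0\le|H|<\infty,\ |\partial H|=m)\le C_2e^{-c_2m}.\tag{2.5}$$

For $S\ni x$ with $|\partial S|=m$, we have $P(S\text{ is connected in }\omega)=(1-p)^{-m}P(H=S)$. By (2.5), the sets with $|\partial S|=m$ contribute at most

$$C_2e^{-c_2m}(1-p)^{-m}P(\mathrm{Bin}(m,p)\le\alpha m)$$

to the probability in the statement. The Chernoff exponent of the last factor tends to $-\log(1-p)$ as $\alpha\downarrow0$. For small $\alpha$ the contribution is thus at most $C_2e^{-c_2m/2}$. Sum over $m\ge hn$. $\square$

**PROOF OF THEOREM 1.1.** The case $p=1$ is trivial. For $p_*<p<1$, choose $q\in(p_*,p)$ and $0<h<\min\{1,\imath_E^*(\mathbb G,q)\}$. For each $x$, all sufficiently large finite connected sets containing $x$ are expanding. Lemma 2.5 shows that $\imath_E^*(\mathbb H_x)\ge\alpha h$ almost surely when $\mathbb H_x$ is infinite. A finite cluster has no open boundary edge, so the lemma also gives the tail bound. This proves (i), and Lemma 2.4 gives (1.1).

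Conversely, let $p<1$. The event $\{S\leftrightarrow\infty\}$ is the union, over $xy\in\partial S$ with $x\in S$, of the increasing events $\{xy\text{ is open},\ y\leftrightarrow\infty\}$. Each has probability at most $\min\{p,\theta_p(x)\}$. Harris's inequality gives

$$P_p(S\not\leftrightarrow\infty)\ge\exp\big(-w_p(S)/(1-p)\big).$$

So (1.1) forces $\imath_E^*(\mathbb G,p)>0$, which completes (iii).

The inequalities $p_c\le p_*\le\bar p$ follow from the definitions. For the remaining one we use the exploration of Benjamini and Schramm (1996). Let $0<h<\imath_E^*(\mathbb G)$ and $1/(1+h)<p<1$. Explore the cluster of a large connected set $S\ni o$, examining only edges to new vertices. If this ends after $N$ examinations with $j$ successes, then $N-j\ge h(|S|+j)$. Hence

$$P_p(S\not\leftrightarrow\infty)\le\sum_{N\ge h|S|}P\Big(\mathrm{Bin}(N,p)\le\frac N{1+h}\Big).$$

This gives (1.1), and so $p\ge p_*$. $\square$

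**PROOF OF THEOREM 1.2.** If $\bar p<q<p<1$, then every finite nonempty connected set is expanding, with $h=\min\{1,\imath_E(\mathbb G)\inf_x\theta_q(x)\}$. Lemma 2.5 with $n_0=1$ proves the first assertion. The case $p=1$ is again trivial.

Let $D$ bound the degrees, so that $\bar p\ge p_c\ge1/D$. The preceding exploration, started from a single vertex, never ends if the proportion of successes always exceeds $1/(1+\imath_E(\mathbb G))$. Hence $\bar p\le1/(1+\imath_E(\mathbb G))<1$.

Suppose that $P_{\bar p}(|\mathbb H_x|=n)\le Ce^{-cn}$ for all $x$ and $n$. Expand

$$1-\theta_z(x)=\sum_Hz^{a(H)}(1-z)^{b(H)},$$

where $H$ runs over the finite connected subgraphs containing $x$, $a(H)$ counts the edges of $H$, and $b(H)$ counts the other edges touching it. Since $a(H)+b(H)\le D|H|$, the series converge uniformly, with a bound independent of $x$, in a small complex disc about $\bar p$.

Fix $p_0\in(0,\bar p)$ in this disc, and choose $x_k$ with $\theta_{p_0}(x_k)\to0$. By monotonicity $\theta_z(x_k)\to0$ on a real interval, and by Vitali's theorem throughout the disc. The disc contains parameters larger than $\bar p$, a contradiction. $\square$

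## 3. Speed of random walk

If $\mathbb G$ is nonamenable, so is $\mathbb W$, and Theorem 1.4 is a case of Theorem 1.3 of BLS (1999). We therefore assume that $\mathbb G$ is amenable and transient. Then $\mathbb W$ is amenable, and its infinite cluster is unique by the argument of Burton and Keane (1989). We shall make this uniqueness local and quantitative, and then compare Dirichlet forms on the cluster and on $\mathbb G$.

Cayley graphs are taken with generators acting on the right. Let $D$ be the degree of $\mathbb G$, let $B_n(m)$ be its ball of radius $n$ about $m$, and put $B_n=B_n(o)$ and $k_n=|B_n|$. Then

$$k_n\ge cn^2,\qquad\frac{k_n}{2n+1}\le k_{n+1}-k_n\le Dk_n.\tag{3.1}$$

The first bound holds because the Nash-Williams inequality makes the resistance to infinity at least $n^2/(Dk_n)$. For the second, fix a geodesic word $g_1\cdots g_{2n+1}$. Each $m\in B_n$ is sent into $B_{n+1}\setminus B_n$ by one of the injections $m\mapsto mg_1\cdots g_i$.

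Call a sequence *negligible* if it is $O(e^{-Ck_n})$ for every $C$. By (3.1), this property survives a shift of the index and multiplication by $e^{O(k_n)}$.

The group $L$ of lamp configurations acts on $\mathbb W$ by the automorphisms $\xi(m,\eta)=(m,\xi\eta)$, freely on vertices. Let $L_A$ be the subgroup supported in $A$, and $L_n=L_{B_n}$. For $x=(m,\eta)$ define its *$n$-fiber* and *$n$-box* by

$$\mathrm{Fib}_n(x)=L_{B_n(m)}x,\qquad\mathrm{Box}_n(x)=\{(m',\xi\eta):m'\in B_n(m),\ \xi\in L_{B_n(m)}\}.$$

We identify $m\in\mathbb G$ with the vertex $(m,\mathrm{id})$.

Fix $q\in(p_c(\mathbb W),p)$. Let $\theta>0$ be the percolation probability of $\mathbb W$ at $q$, and put $\varepsilon=\theta^2/20$. Choose an integer $\nu$, and then $p'\in(q,p)$, such that $P_{p'}(|\mathbb H_o|\ge\nu)\le\theta+\varepsilon$. Let $(\omega_s)$ be the standard monotone coupling. Call a vertex *heavy* if its $\omega_{p'}$-cluster has at least $\nu$ vertices.

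**LEMMA 3.1.** *Let $A\subset\mathbb G$ be finite with $N=|L_A|\ge\nu/(\theta-2\varepsilon)$, and let $q\le s<s+\delta\le p'$. Let $\gamma$ be a path of length $\ell\ge0$ from $x$ to $x'$ that changes no lamp in $A$. Let $U\subset L_Ax$ and $U'\subset L_Ax'$ be determined by $\omega_s$. Consider the event that each of $U,U'$ has at least $(\theta-2\varepsilon)N$ vertices and lies in a single $\omega_s$-cluster, but no translate $\xi\gamma$ with $\xi\in L_A$ is an $\omega_{s+\delta}$-open path from $U$ to $U'$. Its probability is at most*

$$3e^{-cN}+\exp(-\theta^2\delta^\ell N/2),\tag{3.2}$$

*where $c>0$ depends only on $\mathbb W,\nu,\varepsilon$.*

**PROOF.** Let $J=\{\xi\in L_A:\xi x\text{ is heavy}\}$, and define $J'$ likewise from $x'$. Both sizes have mean at most $(\theta+\varepsilon)N$. By Harris's inequality, $E|J\cap J'|\ge\theta^2N$. Each of these three counts depends on $O(N)$ edges, and one edge changes it by $O(1)$. By the bounded differences inequality, outside an event of probability $3e^{-cN}$,

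$$|J|,|J'|\le(\theta+2\varepsilon)N,\qquad|J\cap J'|\ge(\theta^2-\varepsilon)N.$$

Sets $U,U'$ as in the statement consist of heavy vertices. Each therefore omits at most $4\varepsilon N$ heavy vertices of its orbit, and at least $(\theta^2-9\varepsilon)N\ge\theta^2N/2$ translates of $\gamma$ run from $U$ to $U'$.

The family of translates from $U$ to $U'$ is determined by $\omega_s$. They are disjoint, since their lamps in $A$ differ. Given $\omega_s$, they are $\omega_{s+\delta}$-open independently, each with probability at least $\delta^\ell$. A union bound gives (3.2). $\square$

We always apply this with $|A|\ge k_n$, $\ell\le2n+4+|\mathbb F|$ and $\delta\ge n^{-3/2}$. Then $\delta^\ell N\ge2^{k_n/2}$ for large $n$ by (3.1), so (3.2) is negligible.

The next proof alternates two steps: a sharp threshold step, as in Friedgut and Kalai (1996), and a merging step in the spirit of Ajtai, Komlós and Szemerédi (1982).

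**LEMMA 3.2.** *There is $s\in(q,p')$ such that, except with negligible probability, $\mathrm{Fib}_n(o)$ contains at least $(\theta-2\varepsilon)|L_n|$ vertices that are connected to each other by $\omega_s$-open paths in $\mathrm{Box}_n(o)$.*

**PROOF.** Let $r$ be large. For $n\ge r$ put

$$\delta_n=n^{-3/2},\qquad s_n=q+2\sum_{r\le i<n}\delta_i,\qquad a_n=\theta-\varepsilon-\sum_{r\le i<n}i^{-2}.$$

Then $s:=\lim s_n<p'$ and $a_n\ge\theta-2\varepsilon$. For an integer $R\ge r$, let $\mathcal E_n$ be the event that at least $a_n|L_n|$ vertices of $\mathrm{Fib}_n(o)$ are connected to each other by open paths in $\mathrm{Box}_{\max(n,R)}(o)$. We first show that, for suitable $r$ and $R$,

$$P_{s_n}(\mathcal E_n)\ge1/2\qquad\text{for all }n\ge r.\tag{3.3}$$

The covariance of $\{x\leftrightarrow\infty\}$ and $\{y\leftrightarrow\infty\}$ tends to 0 with the distance between $x$ and $y$, by approximation with local events. So for large $r$, the infinite $q$-cluster contains at least $a_r|L_r|$ vertices of $\mathrm{Fib}_r(o)$ with probability at least $3/4$. By uniqueness we can then choose $R$ so that (3.3) holds for $n=r$. The constants in the induction below depend on neither $r$ nor $R$.

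Assume (3.3) for $n$. Talagrand [(1994), Corollary 1.2] proved that an increasing event $\mathcal E$ depending on finitely many edges satisfies, for $z\in[q,p']$,

$$\frac d{dz}P_z(\mathcal E)\ge c\,P_z(\mathcal E)(1-P_z(\mathcal E))\log\frac1{\max_eP_z(e\text{ is pivotal})},$$

with $c=c(q,p')>0$. The event $\mathcal E_n$ is invariant under $L_n$, whose edge orbits have at least $|L_n|/2$ elements. If the maximum above exceeds $|L_n|^{-1/2}$, Russo's formula makes the derivative at least $|L_n|^{1/2}/2$. In either case the derivative is at least $c'k_nP_z(\mathcal E_n)(1-P_z(\mathcal E_n))$. Integrating and using (3.1),

$$1-P_{s_n+\delta_n}(\mathcal E_n)\le e^{-c'\delta_nk_n}\le u_n:=\exp(-c''k_n^{1/4}).\tag{3.4}$$

Let $j=k_{n+1}-k_n$. The set $\mathrm{Fib}_{n+1}(o)$ splits into $M=|\mathbb F|^j$ different $n$-fibers, indexed by the lamps on $B_{n+1}\setminus B_n$. Call such a fiber *good* if the corresponding translate of $\mathcal E_n$ holds in $\omega_{s_n+\delta_n}$, and select a witnessing set by a fixed rule.

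If two indices differ at a single site, their fibers are joined by a path in $\mathrm{Box}_{n+1}(o)$ that walks to that site, changes its lamp and returns. Apply Lemma 3.1 with $A=B_n$ to each such pair. Except with negligible probability, the witnessing sets of all such pairs of good fibers are joined in $\omega_{s_{n+1}}$ within $\mathrm{Box}_{n+1}(o)$.

Suppose that this happens, and that the proportion of bad fibers is at most $b=n^{-2}/(j+1)$. Choose two independent uniform indices, and change the first into the second one site at a time. Each of the $j+1$ indices in this sequence is uniform, so all are good with probability at least $1-n^{-2}$. Some witnessing set is therefore connected to those of at least $(1-n^{-2})M$ fibers. Since $a_n(1-n^{-2})\ge a_{n+1}$, the event $\mathcal E_{n+1}$ occurs. Thus

$$1-P_{s_{n+1}}(\mathcal E_{n+1})\le P(\text{more than }bM\text{ fibers are bad})+\text{a negligible term}.\tag{3.5}$$

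By (3.4) and Markov's inequality, the first term is at most $u_n/b\le Ck_n^2u_n$. If $r$ is large enough, both terms are at most $1/4$ for every $n\ge r$. This proves (3.3).

For $n\ge R$ the $M$ fibers are good independently, because their $n$-boxes are disjoint. The first term in (3.5) is then at most $(eu_n/b)^{bM}$, which is at most $e^{-bM}$ for large $n$. By (3.1), $j\ge c\sqrt{k_n}$, so $bM/k_n\to\infty$. The right side of (3.5) is therefore negligible. $\square$

**LEMMA 3.3.** *For each $m\in\mathbb G$ there are a random positive integer $\rho(m)$ and a random vertex $\Pi(m)$ with marker $m$ such that:*

(i) *$\sup_mP(\rho(m)\ge n)$ is negligible;*

(ii) *if $m,m'$ are neighbors and $n=\max\{\rho(m),\rho(m')\}$, then an $\omega_p$-open path in $\mathrm{Box}_{n+1}(m)$ joins $\Pi(m)$ to $\Pi(m')$.*

**PROOF.** Take $s$ from Lemma 3.2 and put $\delta=(p'-s)/2$. In every fiber that contains a set as in that lemma, select one by a fixed rule and call it the *core*.

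Fix $m$, let $A=B_{n+1}(m)$, and let $m'$ be equal or adjacent to $m$. The orbit $L_Am'$ is a union of $e^{O(k_n)}$ different $n$-fibers, whose boxes lie in $\mathrm{Box}_{n+1}(m)$. Except with negligible probability, all these fibers have cores. By Lemma 3.1, again except with negligible probability, the cores of any two of them that differ in a single lamp are joined in $\omega_{s+\delta}$ within $\mathrm{Box}_{n+1}(m)$. The union $U(m')$ of the cores then has at least $(\theta-2\varepsilon)|L_A|$ vertices, all connected within that box.

Apply Lemma 3.1 twice more, with this $A$ and with $s+\delta$ in place of $s$. A path of length zero shows that $U(m)$ meets the core of $\mathrm{Fib}_{n+1}(m)$. The one-edge path from $m$ to a neighbor $m'$ shows that an $\omega_{p'}$-open edge joins $U(m)$ to $U(m')$. The exceptional probabilities are negligible.

Let $\mathcal G_n(m)$ be the event that the cores of $\mathrm{Fib}_n(m)$, of $\mathrm{Fib}_{n+1}(m)$ and of $\mathrm{Fib}_n(m')$ for all neighbors $m'$ exist and are $\omega_p$-connected in $\mathrm{Box}_{n+1}(m)$. We have shown that it fails with negligible probability, uniformly in $m$. Let $\rho(m)$ be the least $n\ge1$ such that $\mathcal G_i(m)$ holds for all $i\ge n$, and choose $\Pi(m)$ in the core of $\mathrm{Fib}_{\rho(m)}(m)$. A union bound gives (i). For (ii), follow the successive cores at $m$ and at $m'$ up to level $n$, and use $\mathcal G_n(m)$. $\square$

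Let $(m_i,\eta_i)$ be simple random walk on $\omega=\omega_p$, with law $P_x^\omega$ when started at $x$. At an isolated vertex the walk stays put. The following lemma removes the hypothesis on percolation in $\mathbb G$ from Lemma 3.5 of Chen and Peres (2004), whose averaging over lamps we retain.

**LEMMA 3.4.** *With positive probability, the cluster of $o$ is infinite and the walk started at $o$ has $m_i\ne o$ for all $i\ge1$.*

**PROOF.** Let $\tau_N$ be the first time the marker is at distance at least $N$ from $o$. Let $\tau_o$ and $\tau_o^+$ be its hitting and return times to $o$. Define

$$v(x)=P_x^\omega(\tau_N<\tau_o),\qquad g(x)=\Big(\sum_{y:\ xy\text{ open}}(v(y)-v(x))^2\Big)^{1/2}.$$

By invariance under $L$, the quantity $\sigma(m)=(E\,g(m,\eta)^2)^{1/2}$ does not depend on $\eta$.

The function $v$ is 0 when the marker is at $o$, is 1 when the marker is at distance at least $N$, and is harmonic in $\omega$ elsewhere. Summation by parts in $\mathrm{Box}_N(o)$ gives

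$$\frac12\sum_{x\in\mathrm{Box}_N(o)}g(x)^2=\sum_{x\in\mathrm{Fib}_N(o)}\deg_\omega(x)\,P_x^\omega(\tau_N<\tau_o^+).$$

Taking expectations and dividing by $|L_N|$,

$$\sum_m\sigma(m)^2\le2(D+|\mathbb F|)\,E\,P_o^\omega(\tau_N<\tau_o^+).\tag{3.6}$$

Put $\bar v(m)=E\,v(\Pi(m))$. For neighbors $m,m'$, and with $n$ as in Lemma 3.3(ii),

$$|v(\Pi(m))-v(\Pi(m'))|\le\sum_{x\in\mathrm{Box}_{n+1}(m)}g(x).$$

Split according to the value of $n$ and apply the Cauchy–Schwarz inequality. This gives

$$|\bar v(m)-\bar v(m')|\le\sum_{n\ge1}z_n\sum_{m''\in B_{n+1}(m)}\sigma(m''),\qquad z_n=|L_{n+1}|\Big(2\sup_mP(\rho(m)\ge n)\Big)^{1/2}.$$

Summation over balls of radius $n+1$ has norm at most $k_{n+1}$ on $\ell^2(\mathbb G)$. Since $z_n$ is negligible, $\sum_nz_nk_{n+1}<\infty$. Hence

$$\sum_{mm'\in E(\mathbb G)}(\bar v(m)-\bar v(m'))^2\le C\sum_m\sigma(m)^2,\tag{3.7}$$

with $C$ independent of $N$.

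Now $\bar v(o)=0$, and $\bar v=1$ outside a finite set. The left side of (3.7) is thus at least the effective conductance from $o$ to infinity in $\mathbb G$, which is positive by transience. By (3.6), $E\,P_o^\omega(\tau_N<\tau_o^+)$ is bounded away from 0. Let $N\to\infty$. $\square$

**PROOF OF THEOREM 1.4.** By Lemmas 4.2 and 4.6 of BLS (1999), the speed on the unique infinite cluster exists and is almost surely constant. If it is zero, then almost surely every bounded harmonic function on that cluster is constant. Suppose that it is zero.

For $f\in\mathbb F$, the function

$$x\mapsto P_x^\omega\big(\eta_i(o)=f\text{ for all large }i\big)$$

is bounded and harmonic. It therefore takes a single value $H_f(\omega)$ on the infinite cluster. By Lévy's zero–one law, $H_f(\omega)\in\{0,1\}$.

For $\xi\in L$ we have $H_{\xi(o)f}(\xi\omega)=H_f(\omega)$. The subgroup $\{\xi:\xi(o)=\mathrm{id}\}$ is infinite and acts freely on vertices, so it acts ergodically on Bernoulli percolation. Each $H_f$ is thus almost surely constant. Letting $\xi(o)$ vary shows that these constants are equal. Their sum is at most 1 and $|\mathbb F|\ge2$, so they all vanish.

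On the event in Lemma 3.4, however, the lamp at $o$ never changes. Hence $H_{\mathrm{id}}>0$ with positive probability, a contradiction. $\square$
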